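\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\VD}{\ensuremath{(\mathrm{VD})}}
\newcommand{\Poin}{\ensuremath{\mathrm{PI}(\Psi)}}
\newcommand{\capl}{\ensuremath{\mathrm{cap}(\Psi)_{\le}}}

\begin{document}

\title{A short proof of Murugan's bound on the length of chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Murugan (2020) showed that volume doubling, a Poincar\'e inequality and a
capacity upper bound give a sharp bound on the number of steps of size less
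than $\eps$ needed to join two points. We give a short proof of this theorem
in its full generality. The test function is the logarithm of a weighted
maximum of cutoff functions, and the bound follows from one application of the
Poincar\'e inequality and an absorption argument. No partition of unity,
maximal function, telescoping sum or prior connectedness result is needed.
\end{abstract}

\section{Introduction}

By a theorem of Aronson \cite{Ar67}, the heat kernel of a uniformly elliptic
operator in divergence form on $\bR^n$ obeys the Gaussian lower bound
\[
p_t(x,y)\ge \frac{c}{t^{n/2}}\exp\left(-\frac{|x-y|^2}{ct}\right).
\]
This is first established for nearby points. It is then carried to distant
points by the semigroup property, along a chain of short steps, and a constant
factor is lost at each step. The outcome therefore depends on how few steps
suffice.

In $\bR^n$ the steps can be taken along a segment. On a fractal there may be no
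curve of finite length to follow. Hambly and Kumagai \cite[Lemma 3.3]{HaKu}
bounded the number of steps for the resistance metric on a class of
self-similar sets. Grigor'yan and Telcs \cite[(1.8)]{GT12} isolated a hypothesis
on chains under which they obtained matching upper and lower heat kernel
bounds. Murugan \cite{Mur20} then proved that a sharp bound on chains, and with
it this hypothesis, follows from three standard analytic conditions. The
purpose of this note is to give a simpler proof of Murugan's theorem.

\subsection{Framework and definitions}

The setting is that of \cite{Mur20}.

\begin{definition}
Let $(X,d)$ be a metric space and $\eps>0$. An \emph{$\eps$-chain} from $x$ to
$y$ with $N\ge0$ steps is a sequence $x=x_0,x_1,\dots,x_N=y$ in which
consecutive points are at distance less than $\eps$. We set
\[
N_\eps(x,y)=\inf N,\qquad d_\eps(x,y)=\inf\sum_{i=0}^{N-1}d(x_i,x_{i+1}),
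\]
where both infima run over the $\eps$-chains from $x$ to $y$, and
$\inf\emptyset=\infty$. Thus $d_\eps\le\eps N_\eps$.
\end{definition}

An \emph{MMD space} $(X,d,m,\sE,\sF)$ consists of a complete, locally compact,
separable metric space $(X,d)$, a Radon measure $m$ of full support, and a
strongly local, regular, symmetric Dirichlet form $(\sE,\sF)$ on $L^2(X,m)$;
see \cite{FOT} for the terminology. Open balls are written $B(x,r)$. The
\emph{energy measure} of $u\in\sF$ is written $\Gamma(u)$. For bounded $u$,
which is the only case we use, it is determined by
\[
\int_X g\,d\Gamma(u)=\sE(u,ug)-\tfrac12\sE(u^2,g),\qquad g\in\sF\cap C_c(X).
\]

Let $\Psi:(0,\infty)\to(0,\infty)$ be a continuous increasing bijection for
which there are $C_\Psi>1$ and $0<\beta_1<\beta_2$ with
\begin{equation}\label{e:reg}
C_\Psi^{-1}\left(\frac Rr\right)^{\beta_1}\le\frac{\Psi(R)}{\Psi(r)}
\le C_\Psi\left(\frac Rr\right)^{\beta_2},\qquad 0<r\le R.
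\end{equation}

\begin{definition}
In the following conditions, $C_D,C_P,A\ge1$ and $C_1,A_1,A_2>1$ are constants
and $x\in X$ is arbitrary.

\emph{Volume doubling} \VD: for $r>0$,
\[
m(B(x,2r))\le C_D\,m(B(x,r)).
\]
Under \VD, every ball has finite and positive measure.

\emph{Poincar\'e inequality} \Poin: for $r>0$ and $u\in\sF$,
\[
\int_{B(x,r)}(u-u_{B(x,r)})^2\,dm\le C_P\,\Psi(r)\,\Gamma(u)(B(x,Ar)),
\]
where $u_B$ is the mean of $u$ over $B$ with respect to $m$.

\emph{Capacity estimate} \capl: for $0<r<\diam(X,d)/A_2$,
\[
\operatorname{Cap}\bigl(B(x,r),B(x,A_1r)^c\bigr)\le C_1\frac{m(B(x,r))}{\Psi(r)}.
\]
Here $\operatorname{Cap}(E,F)$ is the infimum of $\sE(\phi,\phi)$ over those
$\phi\in\sF$ that equal $1$ on a neighborhood of $E$ and $0$ on a neighborhood
of $F$.
\end{definition}

\subsection{Main result}

\begin{theorem}[Murugan {\cite[Theorem 1.6]{Mur20}}]\label{t:main}
Assume \eqref{e:reg}, and suppose that \VD, \Poin\ and \capl\ hold on the MMD
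space $(X,d,m,\sE,\sF)$. There is $C>1$, depending only on the constants in
these hypotheses, such that
\begin{equation}\label{e:main}
\frac{d_\eps(x,y)^2}{\eps^2}\le N_\eps(x,y)^2\le C\,\frac{\Psi(d(x,y))}{\Psi(\eps)}
\qquad\text{whenever } d(x,y)\ge\eps>0.
\end{equation}
Consequently, every pair $x,y\in X$ satisfies the condition of Grigor'yan and
Telcs,
\begin{equation}\label{e:GT}
\lim_{\eps\to0}\Psi(\eps)\frac{d_\eps(x,y)}{\eps}=0.
\end{equation}
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}[(a)]
\item We keep the basic idea of \cite{Mur20}, which is to approximate the step
count $N_\eps(o,\cdot)$ from a point $o$ by a function of controlled energy, and
to insert that function in the Poincar\'e inequality. The use of a chain
distance as a test function goes back to Semmes' proof that complete doubling
spaces with a Poincar\'e inequality are quasiconvex; see
\cite[Section 8.3]{HKST}.

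\item The proof in \cite{Mur20} rests on three auxiliary results. These are the
finiteness of $d_\eps$ (Lemma 2.2 there), a two point estimate by maximal
functions of the energy measure, proved with a telescoping sum (Lemma 2.4), and
a partition of unity built on Voronoi cells whose members are constant near the
points of a net (Lemma 2.5). It also invokes the absolute continuity of the
image of $\Gamma(u)$ under $u$.

We use none of these. The explicit formula \eqref{e:u} replaces the partition
of unity. It needs no Leibniz rule, no bounded overlap and no continuity of the
cutoff functions. An inequality of the form $K\le K/2+C$ replaces the two point
estimate. The existence of chains comes out as part of the conclusion.

\item Among later works, Yang \cite{Yan} adapts Murugan's construction to
$p$-energies on spaces with the chain condition, in order to bound the growth
of $\Psi$ from below. Baudoin, Pinamonti and Yang \cite{BPY} obtain that growth
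bound, and connectedness, from a macroscopic Poincar\'e inequality whose proof
again uses partitions of unity. Chang
\cite[Theorem 2.9 and Proposition 3.2]{Cha} proves a bound of the type
\eqref{e:main}, for position-dependent scales on connected spaces, by a
semigroup argument. That argument starts from a near diagonal heat kernel lower
bound and a survival estimate. Deriving such estimates from the present
hypotheses is the subject of the resistance conjecture, for which see
Eriksson-Bique \cite{EB}.

\item For the sharpness of \eqref{e:main} and its applications to heat kernels,
see \cite[Remark 1.7 and Section 2.5]{Mur20}.
\end{enumerate}
\end{remark}

\noindent\textbf{Notation.}
We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on the constants in
\eqref{e:reg}, \VD, \Poin\ and \capl. Maximum and minimum are denoted by $\vee$
and $\wedge$, and $\log^+t=\log(t\vee1)$ for $t\in\bR$. A relation between
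measures holds \emph{on $U$} if it holds for all Borel subsets of $U$.

\section{Proofs}

\subsection{Energy measures}

We need three textbook properties of energy measures, for bounded $u,v\in\sF$.
See \cite[Section 3.2]{FOT} for the first, \cite[Proposition I.4.1.1]{BH} for
the second, and \cite[Corollary 3.2.1]{FOT} for the third.
\begin{enumerate}
\item[(E1)] For each Borel set $E$, the map $u\mapsto\Gamma(u)(E)$ is a
non-negative quadratic form, and $\Gamma(u)(X)\le\sE(u,u)$.
\item[(E2)] If $T:\bR\to\bR$ is $1$-Lipschitz and $T(0)=0$, then
$T\circ u\in\sF$ and $\Gamma(T\circ u)\le\Gamma(u)$.
\item[(E3)] If $u-v$ is constant on an open set $U$, then
$\Gamma(u)=\Gamma(v)$ on $U$.
\end{enumerate}
We apply (E2) to $T(t)=|t|$ and $T(t)=\log^+t$. Since
$2(u\vee v)=(u+v)+|u-v|$, properties (E1) and (E2) show that $u\vee v\in\sF$ and
\begin{equation}\label{e:max}
\Gamma(u\vee v)\le\tfrac12\Gamma(u+v)+\tfrac12\Gamma(u-v)=\Gamma(u)+\Gamma(v).
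\end{equation}

\subsection{A test function}

We wish to approximate a function $f$ that changes slowly but may be large.
Weighting cutoff functions by the values of $f$ would put those large values
into the energy. We use the weights $e^f$ instead and then take a logarithm, so
that only ratios of neighboring weights matter. The resulting formula resembles
McShane's Lipschitz extension \cite{McS}, with $-\log\phi_z$ in place of the
distance to $z$.

\begin{lemma}\label{l:test}
Assume \eqref{e:reg}, \VD\ and \capl. Let $0<\eps\le\diam(X,d)$, and let
$f:X\to[0,\infty)$ satisfy
\begin{equation}\label{e:slow}
|f(p)-f(q)|\le1\qquad\text{whenever } d(p,q)<\eps.
\end{equation}
Then for each ball $B=B(x,R)$ with $R\ge\eps$ there is a bounded Borel function
$u\in\sF$ such that
\[
|u-f|\le2\ \text{ everywhere on } B,\qquad
\Gamma(u)(B)\lesssim\frac{m(B)}{\Psi(\eps)}.
\]
\end{lemma}

\begin{proof}
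Put $\delta=\eps/(2A_1A_2)$, so that $\delta<\diam(X,d)/A_2$ and
$(A_1+1)\delta<\eps$. Let $V$ be a maximal subset of $B$ whose points are at
mutual distance at least $\delta$. The balls $B(z,\delta)$, $z\in V$, cover
$B$, while the balls $B(z,\delta/2)$ are disjoint and lie in $B(x,2R)$. By \VD,
the set $V$ is finite and
\begin{equation}\label{e:vol}
\sum_{z\in V}m(B(z,\delta))\le C_D\,m(B(x,2R))\le C_D^2\,m(B).
\end{equation}
By \capl, the Markov property and \eqref{e:reg}, for each $z\in V$ there is a
Borel function $\phi_z:X\to[0,1]$ in $\sF$ with
\begin{equation}\label{e:cut}
\phi_z=1\text{ on }B(z,\delta),\quad
\phi_z=0\text{ off }B(z,A_1\delta),\quad
\sE(\phi_z,\phi_z)\lesssim\frac{m(B(z,\delta))}{\Psi(\eps)}.
\end{equation}
Define $u\in\sF$ by
\begin{equation}\label{e:u}
u=\log^+\Bigl(\max_{z\in V}e^{f(z)}\phi_z\Bigr).
\end{equation}

Fix $w\in V$ and let
\[
v_w=\max_{z\in V\cap B(w,\eps)}e^{f(z)-f(w)}\phi_z .
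\]
By \eqref{e:slow}, the weights in this maximum are at most $e$. On
$B(w,\delta)$ we have $\phi_w=1$, and $\phi_z=0$ for every
$z\in V\setminus B(w,\eps)$. As $f(w)\ge0$, it follows that
\[
1\le v_w\le e\quad\text{and}\quad u=f(w)+\log^+v_w\qquad\text{on }B(w,\delta).
\]
Hence $|u-f|\le|u-f(w)|+|f(w)-f|\le2$ on $B(w,\delta)$. Moreover, (E3), (E2) and
\eqref{e:max} give, in turn,
\[
\Gamma(u)=\Gamma(\log^+v_w)\le\Gamma(v_w)\le e^2\sum_{z\in V}\Gamma(\phi_z)
\qquad\text{on }B(w,\delta).
\]
The last measure does not depend on $w$, and the balls $B(w,\delta)$ cover $B$.
So $|u-f|\le2$ and $\Gamma(u)\le e^2\sum_{z\in V}\Gamma(\phi_z)$ on $B$. By
(E1), \eqref{e:cut} and \eqref{e:vol},
\[
\Gamma(u)(B)\le e^2\sum_{z\in V}\sE(\phi_z,\phi_z)\lesssim\frac{m(B)}{\Psi(\eps)}.
\qedhere
\]
\end{proof}

\subsection{Proof of the main result}

It remains to pass from a bound in mean to a pointwise bound, as in the
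characterization of H\"older functions by Campanato \cite{Cam} and Meyers
\cite{Mey}. We do this by absorbing a small multiple of the best constant, a
device familiar from Schauder theory; see for instance \cite{Sim}.

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix $\eps>0$. We may assume that some two points are at distance at least
$\eps$, so that $\eps\le\diam(X,d)$. Put $h(r)=(\Psi(r)/\Psi(\eps))^{1/2}$ and
$\theta=(16C_\Psi)^{-1/\beta_1}\in(0,1)$. Then $h$ is increasing, $h(\eps)=1$,
and $h(\theta r)\le h(r)/4$ for all $r>0$ by \eqref{e:reg}.

Fix $o\in X$ and an integer $n\ge1$, and set
\[
f=N_\eps(o,\cdot)\wedge n,\qquad
K=\sup_{d(x,y)\ge\eps}\frac{|f(x)-f(y)|}{h(d(x,y))}.
\]
Then $K\le n<\infty$. The function $f$ satisfies \eqref{e:slow}, because a chain
can be extended by one step. Using \eqref{e:slow} if $d(p,q)<\eps$, and the
definition of $K$ otherwise, we get
\begin{equation}\label{e:near}
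|f(p)-f(q)|\le1+\tfrac14Kh(r)\qquad\text{whenever } d(p,q)<\theta r.
\end{equation}

Let $x,y\in X$ with $r=d(x,y)\ge\eps$, and put $B=B(x,2r)$. Let $u$ be the
function that Lemma \ref{l:test} provides for $f$ and the ball $B(x,2Ar)$. By
\Poin, \VD\ and \eqref{e:reg},
\[
\int_B(u-u_B)^2\,dm\lesssim\Psi(2r)\,\frac{m(B(x,2Ar))}{\Psi(\eps)}
\lesssim h(r)^2\,m(B).
\]
Let $p\in\{x,y\}$. Since $B(p,\theta r)\subset B\subset B(p,3r)$, we have
$m(B)\lesssim m(B(p,\theta r))$ by \VD. The mean of $(u-u_B)^2$ over
$B(p,\theta r)$ is therefore at most $C_2^2h(r)^2$, where $C_2$ depends only on
the constants in the hypotheses. Choose $q\in B(p,\theta r)$ with
$|u(q)-u_B|\le C_2h(r)$. By \eqref{e:near} and $h(r)\ge1$,
\begin{align*}
|f(p)-u_B|&\le|f(p)-f(q)|+|f(q)-u(q)|+|u(q)-u_B|\\
&\le\bigl(\tfrac14K+3+C_2\bigr)h(r).
\end{align*}
Add these inequalities for $p=x$ and $p=y$, divide by $h(r)$, and take the
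supremum over $x,y$. This gives
\[
K\le\tfrac12K+2(3+C_2).
\]
As $K$ is finite, $K\le4(3+C_2)$. Since $f(o)=0$, we conclude that
\[
N_\eps(o,y)\wedge n\le4(3+C_2)\,h(d(o,y))\qquad\text{whenever } d(o,y)\ge\eps.
\]
Letting $n\to\infty$ proves \eqref{e:main} with $C=16(3+C_2)^2$.

Finally, \eqref{e:GT} is trivial if $x=y$. Otherwise, for $\eps\le d(x,y)$,
\eqref{e:main} gives
\[
\Psi(\eps)\frac{d_\eps(x,y)}{\eps}\le\bigl(C\,\Psi(d(x,y))\,\Psi(\eps)\bigr)^{1/2},
\]
and the right side tends to $0$ with $\eps$.
\end{proof}

\begin{remark}\leavevmode
\begin{enumerate}[(a)]
\item The completeness of $(X,d)$ was not used.
\item To bound $N_\eps$ for a pair of points at distance $D\ge\eps$, one may
restrict the supremum defining $K$ to $\eps\le d(x,y)\le D$. The proof then uses
\Poin\ only for radii in $[2\eps,2D]$, and \capl\ only for the single radius
$\eps/(2A_1A_2)$; compare \cite[Remark 2.7(b)]{Mur20}.
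\end{enumerate}
\end{remark}

\end{document}
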